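\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Reid's pagoda and its width in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}

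\begin{abstract}
We study crepant contractions of smooth $n$-folds, $n\ge 4$, whose
exceptional locus has dimension less than $n/2$. We show that a condition
on a single rational curve, which for 3-folds says that it is not a
$(1,-3)$-curve, forces the contraction to be a higher dimensional pagoda.
The exceptional locus is not assumed to be irreducible or normal.
These contractions are classified by one integer, which equals both the
non-commutative width and the degree one Gopakumar-Vafa multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Result}\label{subsec:result}
Let $X$ be a smooth quasi-projective complex variety of dimension
$n\ge 4$, and let
\[
f\colon X\to Y
\]
be a projective birational morphism onto a normal quasi-projective
variety, such that $K_X$ has degree zero on every contracted curve.
Throughout the paper, we assume that the exceptional locus $E$ is
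non-empty and connected, and that
\[
\dim E<n/2 .
\]
This is the smallest possible size: by Lemma~\ref{lem:curves},
we have $n=2m+1$, the locus $E$ has pure dimension $m\ge 2$,
and $f(E)$ is a point $o\in Y$.

The same conditions for $m=1$ describe 3-fold flops.
A flopping curve has normal bundle of type $(-1,-1)$, $(0,-2)$ or
$(1,-3)$. Reid~\cite{Rei} showed that contractions of curves of the first
two types are classified by one integer, the width.
Donovan-Wemyss~\cite{DW} recovered the width from non-commutative
deformations of the curve, and Toda~\cite{To} expressed their invariants
by the Gopakumar-Vafa (GV) invariants of~\cite{BKL,Katz}.
See~\cite{BW} for the classification of smooth 3-fold flops.

Our aim is to extend this picture to all $m$.
Let $x_0,\dots,x_m$ be homogeneous coordinates on $\PP^m$, and
$y_0,\dots,y_m,t$ the fiber coordinates on the total space of
$\oO(-1)^{\oplus m+1}\oplus\oO$. For $k\ge 1$, the
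\emph{pagoda of width $k$} is the smooth hypersurface
\[
X_k=\{x_0y_0+\dots+x_my_m=t^k\}
\]
in this total space. The functions $z_{ab}=x_ay_b$ and $t$ contract the
zero section, and map $X_k$ onto
\[
Y_k=\{(z,t): \mathrm{rank}(z)\le 1,\ \mathrm{tr}(z)=t^k\}.
\]
We fix an ample line bundle $A$ on $X$. A \emph{minimal curve} is a
rational curve in $E$ of the least $A$-degree. We prove the following:

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For the normalization $g\colon\PP^1\to X$ of some minimal
curve, we have
\[
g^{\ast}T_X\cong\oO(2)\oplus\oO(1)^{\oplus m-1}\oplus
\bigoplus_{i=0}^m\oO(a_i),\qquad a_i\le 0 .
\]
\item[(ii)] The scheme theoretic fiber $f^{-1}(o)$ is smooth outside a
closed subset of dimension at most $m-2$.
\item[(iii)] For some $k\ge 1$, the base change of $f$ to
$\Spec\widehat{\oO}_{Y,o}$ is isomorphic to the base change of
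$X_k\to Y_k$ to $\Spec\widehat{\oO}_{Y_k,0}$.
\end{enumerate}
In particular, {\rm (i)} or {\rm (ii)} implies $E\cong\PP^m$.
\end{thm}

For $m=1$, condition (i) is Reid's condition.
It imposes nothing directly on the singularities of $E$, on its other
components, or on the multiplicity of the space of rational curves.

Suppose that these conditions hold. As in~\cite{DW}, let
$A_{\rm con}$ be the universal non-commutative deformation algebra of
$\oO_E$, and let $\mathrm{wid}(E)$, $\mathrm{cwid}(E)$ be the dimensions
of $A_{\rm con}$ and of its abelianization.
As in~\cite{BKL,Katz}, let $n_1$ be the multiplicity of the Hilbert scheme
of $X$ along the family of lines in $E$.

\begin{cor}\label{cor:width}
Under the conditions of Theorem~\ref{thm:main}, we have
\[
A_{\rm con}\cong\CC[t]/(t^k),\qquad
\mathrm{wid}(E)=\mathrm{cwid}(E)=n_1=k .
\]
Thus $A_{\rm con}$ and $n$ determine $\widehat{\oO}_{Y,o}$.
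The flop $X^{\dag}$ of $f$ is smooth, and
$D^b\Coh(X)\cong D^b\Coh(X^{\dag})$.
\end{cor}

So the formula of~\cite{To}, the analogue of the Donovan-Wemyss
conjecture (see~\cite{JKM} for 3-folds), and the Bondal-Orlov
conjecture~\cite{BO} hold for these flops in every dimension.

By Cho-Miyaoka-Shepherd-Barron~\cite{CMS}, a component of $E$ is
normalized by $\PP^m$. The difficulty lies in passing from the
normalization to $E$ and its neighborhood. H\"oring-Novelli~\cite{HN}
raise the corresponding problem for flips. It was solved for 4-fold flips
by Kawamata~\cite{Ka89} and for symplectic 4-folds by
Wierzba-Wi\'sniewski~\cite{WW}, using base point freeness arguments.
For symplectic contractions in higher dimensions, see~\cite{CMS,LL}.

Our method is to attach an auxiliary rational curve to all the lines
through a point of $E$, and to smooth the node.
Smoothing of nodal curves is a standard tool~\cite{KMM,Kol}, but here the
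lines may be obstructed, and the smoothings exist only by a dimension
count. The smoothing parameter takes values in $\oO(-1)$ over the space
of lines through the point. It follows that the leading normal term of the
smoothing is a multivalued section of the normal sheaf twisted by
$\oO(\mu)$, for a rational number $0<\mu\le 1$. Since degrees on a line are
integers, we obtain a dichotomy (Proposition~\ref{prop:key}). We apply it
to a sequence of thickenings modelled on Reid's definition of the width.

\subsection{Examples and a Remark}

\begin{exam}
The contraction $X_1\to Y_1$ gives the standard flop.
For $k\ge 2$, the normal bundle of $\PP^m$ in $X_k$ is
$\oO\oplus\Omega_{\PP^m}$. Hence among all the sequences $(a_i)$ allowed
in (i), only $(-1,\dots,-1)$ and $(0,-2,-1,\dots,-1)$ occur.
\end{exam}

\begin{exam}
A small resolution of the 3-fold $uv=z^r-w^r$ contracts a chain of
$r-1$ curves of type $(-1,-1)$. Theorem~\ref{thm:main} shows that there
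is no such chain for $m\ge 2$.
\end{exam}

\begin{exam}
Take a projective crepant resolution which is small in the sense of
intersection cohomology. Cut the base by general hyperplanes until the
image of the exceptional locus is finite. Near each point of that image,
we obtain a 3-fold flop or a contraction as in
Subsection~\ref{subsec:result}. So our setting governs the generic
transversal structure of these resolutions.
\end{exam}

\begin{rmk}
We do not prove that the conditions of Theorem~\ref{thm:main} always hold.
That is, we do not decide whether $(1,-3)$-curves have an analogue in
higher dimensions. The proof shows that in any remaining case, the
normalization of a component swept out by minimal curves is ramified along
a divisor, or its reflexive normal sheaf contains an ample line bundle.
\end{rmk}

\section{Preliminary}

\subsection{Rational curves in the exceptional locus}
The following is a standard consequence of bend and break.

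\begin{lem}\label{lem:curves}
We have $n=2m+1$, each component $E_1$ of $E$ has dimension $m$, and
$f(E)$ is a point. For a general $x\in E_1$, let $H_x$ be the space of
rational curves in $E$ through $x$ which have the least degree among such
curves. Then $H_x$ is proper, its members cover $E_1$, and only finitely
many of them pass through any given point other than $x$.
\end{lem}

\begin{proof}
Choose a small effective $\mathbb{Q}$-divisor whose negative is
$f$-ample. Applying~\cite{Ka91} with this boundary, we see that $E_1$ is
covered by contracted rational curves. Define $H_x$ using contracted
curves. It is proper by the minimality of the degree.

At a member of $H_x$, the space $\Hom(\PP^1,X)$ has dimension at least
$n$. Nearby maps are contracted and pass near $x$, so they lie in $E_1$.
Hence $\dim H_x\ge n-\dim E_1-2$. Bend and break
\cite[Sections II.5 and IV.2]{Kol} gives the finiteness assertion, so the
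members of $H_x$ sweep out a set of dimension at least
$n-1-\dim E_1\ge\dim E_1$. This set lies in $E_1$ and in a fiber of $f$.
So it equals $E_1$, and $n-1=2\dim E_1$. As $E$ is connected, $f(E)$ is
one point.
\end{proof}

We use the theorem of~\cite{CMS} in the following form, which is also
stated in~\cite[Section 2]{HN}.

\begin{thm}\label{thm:CMS}
Let $F$ be a normal projective variety of dimension $m$. Suppose that
$F$ has an irreducible family of rational curves of dimension at least
$2m-2$, whose members have the least degree among all rational curves on
$F$ with respect to an ample divisor. Then $F\cong\PP^m$, and the curves
are lines.
\end{thm}

Take an irreducible component of the space of rational curves on $X$
containing a minimal curve. It is proper of dimension at least
$n-3=2m-2$. By bend and break, its members sweep out a set of dimension at
least $m$, that is, a component $E_0$ of $E$. By Theorem~\ref{thm:CMS},
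the normalization of $E_0$ is
\[
\nu\colon P=\PP^m\to E_0\subset X,
\]
and the members of the family are the images of the lines. We set
\[
N=\mathrm{Coker}(d\nu\colon T_P\to\nu^{\ast}T_X).
\]
This sheaf has rank $m+1$ and degree $-(m+1)$.

\subsection{Deformations of lines}
Let $P^{\circ}\subset P$ be a non-empty Zariski open subset which is the
inverse image of an open subset of $E$, and is mapped isomorphically onto
it. We are free to shrink $P^{\circ}$. Let $G$ be the Grassmannian of
lines in $P$, and $G^{\circ}$ the open set of lines meeting $P^{\circ}$.
The lines in a hypersurface form a family of dimension at most $2m-4$, so
$G\setminus G^{\circ}$ has codimension at least two.
Let $M$ be the moduli space of genus zero stable maps to $X$.

\begin{lem}\label{lem:lines}
Near any $\ell\in G^{\circ}$, the map $G\to M$ identifies $G$ with
$M_{\rm red}$, and $M$ is a local complete intersection of the expected
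dimension. We have
\[
T_{\ell}M/T_{\ell}G=H^0(\ell,N|_{\ell}).
\]
\end{lem}

\begin{proof}
A small deformation of $\nu|_{\ell}$ is contracted by $f$ and meets
$\nu(P^{\circ})$. So it lies in $E_0$ and lifts to $P$, and the lift is a
line for degree reasons. This line is close to $\ell$, since $G$ is proper
and no other line has the same image as $\ell$. The sequence
\[
0\to T_P|_{\ell}\to\nu^{\ast}T_X|_{\ell}\to N|_{\ell}\to 0
\]
is exact and $H^1(T_P|_{\ell})=0$. Hence $G\to M$ is an embedding near
$\ell$ with the stated normal space. Finally $\dim G=n-3$ is the expected
dimension of $M$, so $M$ is a local complete intersection there.
\end{proof}

\subsection{Normal bundles of thickenings}\label{subsec:thick}
Suppose that $\nu$ is an immersion on a Zariski open subset
$P'\subset P$ whose complement has codimension at least two. We take
$P^{\circ}\subset P'$. Algebraic sheaves on $P'$ have a degree, and a
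general line is contained in $P'$. By Hartogs' theorem and GAGA,
a holomorphic section of an algebraic vector bundle on $P'$, defined away
from a point, extends and is algebraic.

\begin{lem}\label{lem:negative}
Every subsheaf of $N|_{P'}$ of rank at least two has negative degree.
\end{lem}

This follows from a vanishing theorem, and is proved in
Appendix~\ref{app:vanishing}.

Let $\fX$ be the formal neighborhood of the immersion $P'\to X$. It is a
smooth formal scheme, which locally in the \'etale topology is the
completion of $X$ along a branch of $E_0$. Let $I\subset\oO_{\fX}$ be the
ideal of $P'$. Consider an ideal $J\subset I$ containing a power of $I$,
such that $J/IJ$ is locally free on $P'$. We put
\[
N_J=(J/IJ)^{\vee}.
\]
Then $N_I=N|_{P'}$, and there is a natural map $N_I\to N_J$.
Since $J$ contains a power of $I$, it determines for each $q\in P'$ an
ideal of holomorphic function germs on $X$ at $\nu(q)$.

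\subsection{Smoothing a node}
We keep the notation of Subsection~\ref{subsec:thick}.

\begin{prop}\label{prop:key}
Suppose that every non-zero subsheaf of $N_J$ has negative degree.
Then for each $p\in P^{\circ}$, every vector in the image of
$N|_p\to N_J|_p$ is the value at $p$ of a global section of $N_J(1)$.
\end{prop}

\begin{proof}
Take $\xi\in N|_p$ with non-zero image in $N_J|_p$.
Let $B\cong\PP^{m-1}$ be the space of lines through $p$. The pull-back of
$\oO_B(1)$ under $P\setminus\{p\}\to B$ is $\oO_P(1)$.

\medskip
\emph{Step 1: a space of smoothings.}
Choose holomorphic coordinates
\[
(\zeta,u_1,\dots,u_m,w_1,\dots,w_m)
\]
centered at $\nu(p)$, defined near the closed unit polydisc, such that
$E=\{\zeta=w=0\}$ and $\partial/\partial\zeta$ represents $\xi$.
Remove from $X$ the part of the closed polydisc where $|\zeta|\ge 1/2$.
Glue the remaining open set, which contains $E$, to
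$\PP^1\times\Delta^{2m}$ along $\{|\zeta|<1/2\}\times\Delta^{2m}$.
Here $\Delta$ is the open unit disc. We obtain a Hausdorff complex
manifold $X'$. The curve $C=\PP^1\times\{0\}$ meets $E$ only at $\nu(p)$.

Each $\ell\in B$ gives a stable map $\ell\cup_p C\to X'$ without
automorphisms. Such maps are parametrized by a complex space with a
universal family, obtained from the Douady spaces~\cite{Dou} over the
deformations of the domain. The degree of $T_{X'}$ on our curves is two,
so by the usual obstruction theory every component has dimension at least
$n-3+2=2m$. Each nearby curve meets $\{\infty\}\times\Delta^{2m}$
transversally in one point. We impose the $m$ equations $u=0$ on this
point, and denote by $\mM$ a small neighborhood of $B$ in the resulting
space. Its components have dimension at least $m$.

Consider a nodal member of $\mM$. By Lemma~\ref{lem:lines}, one component
is the image of a line. The other is $\PP^1\times\{b\}$ with $u(b)=0$.
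They meet in $E$, so $b=0$. Hence the reduced nodal locus is exactly $B$.
The nodal locus is the zero set of a section $\varepsilon$ of a line
bundle $\lL$, the smoothing parameter of the node. The fiber of $\lL$ at
$\ell\in B$ is $T_p\ell\otimes T_0C$, so
\[
\lL|_B\cong\oO_B(-1).
\]
Since $\dim B=m-1$, the space $\mM$ has pure dimension $m$, and
$\varepsilon$ does not vanish identically on any component. Let
$\widetilde{\mM}$ be the normalization of $\mM_{\rm red}$. The zero set of
$\varepsilon$ in $\widetilde{\mM}$ has pure dimension $m-1$ and is finite
over $B$. Therefore \emph{each of its irreducible components $D$ is finite
and surjective over $B$}.

\medskip
\emph{Step 2: the leading term.}
Let $\Phi$ be the evaluation map on the universal curve over
$\widetilde{\mM}$. For each $D$, put
\[
Q_D=D\times_B(P'\setminus\{p\}),\qquad
\rho\colon Q_D\to P'\setminus\{p\}.
\]
Then $Q_D$ is irreducible, and $\rho$ is finite and surjective. We regard
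$Q_D$ as a subset of the universal curve. Near $\bigcup_D Q_D$, the
universal curve is smooth over $\widetilde{\mM}$, hence normal, and the
$Q_D$ are the components of $\{\varepsilon=0\}$. The ideal $\Phi^{\ast}J$
is defined along these divisors. Let $e_D$ and $\theta_D$ be the vanishing
orders of $\Phi^{\ast}J$ and of $\varepsilon$ along $Q_D$.

We claim that $0<e_D\le\theta_D$. The first inequality holds as
$J\subset I$. Over a general point of $D$, the universal curve near the
node has the equation $zz'=\varepsilon$, where $z$ is a coordinate along
$\ell$ and $z'$ is a coordinate along $C$. For a germ $\varphi\in J$ at
$p$, we can write
\begin{equation}\label{eq:expand}
\Phi^{\ast}\varphi=\sum_{i\ge 0}c_iz^i+\sum_{i\ge 1}b_i(z')^i
=\sum_{i\ge 0}c_iz^i+\sum_{i\ge 1}b_i\varepsilon^iz^{-i},
\end{equation}
where $c_i,b_i$ are functions on $\widetilde{\mM}$. We have
$b_1|_D=d\varphi(\partial_{z'})$. This is non-zero for some $\varphi$ by
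the choice of $\xi$, which proves the claim.

Choose $D$ for which $\mu=e_D/\theta_D$ is minimal, and write
$\mu=\alpha/\beta$ in lowest terms. For local sections
$\varphi_1,\dots,\varphi_{\beta}$ of $J$, the quotient
\[
\Phi^{\ast}(\varphi_1\cdots\varphi_{\beta})/\varepsilon^{\alpha}
\]
has no pole along any divisor. By normality, it is a holomorphic section
of $\lL^{-\alpha}$. Its restriction to $Q_D$ vanishes if some $\varphi_i$
lies in $IJ$. So we obtain a non-zero section
\[
v\in H^0\bigl(Q_D,\rho^{\ast}((\Sym^{\beta}N_J)(\alpha))\bigr).
\]
At a general point, let $\tau$ be a local equation of $D$. Then $v$ is,
up to a unit, the $\beta$-th power of the functional
$\varphi\mapsto(\Phi^{\ast}\varphi/\tau^{e_D})|_{Q_D}$.
By continuity, each value of $v$ is the $\beta$-th power of a vector.

\medskip
\emph{Step 3: the case $\mu<1$ does not occur.}
The product of the values of $v$ over the sheets of $\rho$ is a non-zero
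holomorphic, hence algebraic, section of a twisted symmetric power of
$N_J$. Let $N'\subset N_J$ be the saturated subsheaf whose general fiber is
spanned by its linear factors. Choose a general line
$\Lambda\subset P'\setminus\{p\}$. Then $N'$ is a subbundle along
$\Lambda$, and $v$ takes values in $(\Sym^{\beta}N')(\alpha)$ there.

Since $\deg N'<0$, there is a quotient
$N'|_{\Lambda}\to\oO_{\Lambda}(-i)$ with $i\ge 1$. It sends $v$ to a
section of $\rho^{\ast}\oO_{\Lambda}(\alpha-i\beta)$. If $\alpha<\beta$,
this section vanishes on each compact curve in $\rho^{-1}(\Lambda)$.
But the vectors given by the sheets of $\rho$ span $N'$ at a general point
of $\Lambda$. This is a contradiction.

\medskip
\emph{Step 4: the trace.}
We now have $\alpha=\beta=1$. The trace of $v$ under $\rho$ is a section
of $N_J(1)$ on $P'\setminus\{p\}$, and it extends over $p$.
Trivialize $T_0C$ by $\partial/\partial\zeta$, so that the fiber of
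$\lL^{-1}$ at $\ell$ is $T_p^{\ast}\ell$. By (\ref{eq:expand}), on every
sheet over a general $\ell\in B$ we have
\[
v(\varphi)=\Bigl(\frac{d\varphi(\xi)}{z}+\text{holomorphic}\Bigr)
\otimes dz|_p .
\]
We may take $z|_{\ell}$ to be an affine coordinate. The identification of
$\oO_B(1)$ with $\oO_P(1)$ sends $dz|_p$ to the linear form $z$. So on each
sheet, $v$ tends at $p$ to the image of $\xi$. The value of the trace at
$p$ is $\deg\rho$ times this image.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In $X_k$, the fiber over the origin is the reduced zero section, and its
normal bundle has no positive summand on a line. Hence (iii) implies (i)
and (ii).

Suppose that (i) holds, and choose $E_0$ using the given minimal curve.
By semicontinuity, a general line satisfies
\[
h^0(\nu^{\ast}T_X|_{\ell}(-1))\le m+1=h^0(T_P|_{\ell}(-1)).
\]
As $H^1(T_P|_{\ell}(-1))=0$, we obtain $H^0(N|_{\ell}(-1))=0$. In
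particular $N|_{\ell}$ has no torsion, so $\nu$ is an immersion along
$\ell$. If instead (ii) holds, then $\nu$ is an embedding in codimension
one, and the conormal bundle is generated there by the functions in the
maximal ideal of $o$. In either case, there is an open subset $P'$ as in
Subsection~\ref{subsec:thick} such that
\begin{equation}\label{eq:hyp}
H^0(P',N(-1))=0 .
\end{equation}
The rest of the proof deduces (iii) from (\ref{eq:hyp}).

We first construct ideals $I=I_1\supset I_2\supset\cdots$, and write
$N_j=N_{I_j}$. We stop as soon as all the non-zero subsheaves of $N_j$ have
negative degree.

Suppose that we do not stop at $j=1$. By Lemma~\ref{lem:negative} and
(\ref{eq:hyp}), the bundle $N_1$ has a section $s$ with no zero in
codimension one. We shrink $P'$ so that $s$ has no zero, and put
$N''=N_1/\oO s$. By Lemma~\ref{lem:negative}, all the non-zero subsheaves
of $N''$ have negative degree. Let $I_2$ be the kernel of the map
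$I\to\oO_{P'}$ given by $s$.

Inductively, let $j\ge 2$ and suppose that locally
\[
I=(t,w_1,\dots,w_m),\quad I_j=(t^j,w_1,\dots,w_m),\quad
dt(s)=1,\quad dw_i(s)=0 .
\]
The class of $t^j$ in $I_j/II_j$ is independent of the choices, and gives
an exact sequence
\begin{equation}\label{eq:Nj}
0\to N''\to N_j\to\oO_{P'}\to 0 .
\end{equation}
Here $N''$ is the image of $N_1\to N_j$. A non-zero subsheaf of $N_j$ of
non-negative degree must meet $N''$ trivially, and its reflexive hull
splits (\ref{eq:Nj}). If there is such a subsheaf, we define $I_{j+1}$ to
be the kernel of the corresponding map $I_j\to\oO_{P'}$. After subtracting
multiples of $t^j$ from the $w_i$, the ideal $I_{j+1}$ has the required
local form.

\begin{lem}\label{lem:stop}
The construction stops at some $k\ge 1$, and
$N_k\cong\oO_{P'}(-1)^{\oplus m+1}$.
\end{lem}

\begin{proof}
Over an affine neighborhood of $o$, the global sections of $A^{-1}$
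generate $A^{-1}$ away from $E$. So at a point of $P^{\circ}$ their base
ideal contains $I^r$ for some $r$. On the other hand, $\oO_{\fX}/I_j$ is
an iterated extension of copies of $\oO_{P'}$, so its twist by $A^{-1}$
has no section. Hence the base ideal lies in $I_j$, and $j\le r$.

By Proposition~\ref{prop:key}, the subsheaf of $N_k(1)$ generated by global
sections has full rank if $k=1$, and generically contains $N''(1)$ if
$k\ge 2$. In the latter case, $N''(1)$ is a subbundle of corank one and
degree $-1$, so it is not generically generated by sections. Thus the rank
is again full. Now $m+1$ generically independent sections trivialize
$N_k(1)$, since it has degree zero.
\end{proof}

We next deal with the complement of $P'$.

\begin{lem}\label{lem:immersion}
The map $\nu$ is an immersion. If $k\ge 2$, then $s$ extends to a nowhere
vanishing section of $N$ on $P$.
\end{lem}

\begin{proof}
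Suppose that $k=1$. Then $H^0(N|_{\ell})=0$ for a general line. By
Lemma~\ref{lem:lines}, the space $M$ is a generically reduced local
complete intersection along $G^{\circ}$. Hence it is reduced, and
$H^0(N|_{\ell})=0$ for all $\ell\in G^{\circ}$. So $N|_{\ell}$ is locally
free of rank $m+1$. Every point of $P$ lies on such a line, so $\nu$ is an
immersion.

Suppose that $k\ge 2$. Let $\fn$ be the ideal of $G^{\circ}$ in $M$. Since
$N''\subset N_k\cong\oO(-1)^{\oplus m+1}$, a general line satisfies
$H^0(N|_{\ell})=\CC s$. So $\fn$ is generically non-zero and principal.
Let $\kappa\ge 2$ be the generic multiplicity of $M$. As $M$ is
Gorenstein, the annihilator
\[
\Ann(\fn)\cong\omega_{G^{\circ}}\otimes\omega_M^{-1}|_{G^{\circ}}
\]
is a line bundle. Since $M$ has the expected dimension, its cotangent
complex is its obstruction theory. So $\Ann(\fn)$ is the determinant of
the cohomology of $[T_P\to\nu^{\ast}T_X]$ along the lines, where
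$\nu^{\ast}T_X$ is placed in degree zero. This cohomology has rank zero.
Hence, on a general pencil of lines in a general plane $\Pi\subset P$,
\begin{equation}\label{eq:degree}
\deg\Ann(\fn)=\chi(\Pi,N|_{\Pi}).
\end{equation}

We construct a section of $\Ann(\fn)$. Given $\ell\in G^{\circ}$, choose
$q\in\ell\cap P^{\circ}$, a local function $t\in I$ near $q$ with
$dt(s)=1$, and a hypersurface of $X$ transversal to the curve at $\nu(q)$.
Evaluating $t$ at the intersection of a curve with this hypersurface gives
a local section $\bar t$ of $\fn$. Its class in $\fn/\fn^2$ is generically
dual to $s$. So the functions $\bar t^{\,\kappa-1}$ are generically
independent of the choices and killed by $\fn$. Since $M$ has no embedded
component, they glue to a non-zero section $\sigma$ of $\Ann(\fn)$.

We claim that
\begin{equation}\label{eq:sigma}
\sigma(\ell)\ne 0\quad\Longleftrightarrow\quad
\bar t\text{ generates }\fn\text{ at }\ell .
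\end{equation}
Indeed, choose a local retraction $M\to G$. It makes $\oO_M$ a free
$\oO_G$-module of rank $\kappa$, and $\Ann(\fn)$ is a direct summand by
Gorenstein duality. Both conditions then say that
$1,\bar t,\dots,\bar t^{\,\kappa-1}$ is a basis.

We now bound (\ref{eq:degree}). The sheaf $N$ has projective dimension at
most one and is locally free in codimension one. So $N$ and $N|_{\Pi}$ are
torsion free. By Lemma~\ref{lem:stop}, the map $N_k\to\oO$ is given by
$m+1$ linear forms, with finitely many common zeros on $\Pi$. Its kernel
$K$ on $\Pi$ is therefore
\[
\Omega_{\Pi}\oplus\oO(-1)^{\oplus m-2}\quad\text{or}\quad
\oO(-2)\oplus\oO(-1)^{\oplus m-1},
\]
with $\chi(K)=-1$ or $0$ respectively. The sheaves
$N|_{\Pi}\subset(N|_{\Pi})^{\vee\vee}$ and
$(N|_{\Pi})^{\vee\vee}/\oO s\subset K$ have finite colength. Hence
\[
\chi(N|_{\Pi})\le 1+\chi(K),
\]
with equality only if $N|_{\Pi}$ is an extension of $K$ by $\oO s$.

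If $\chi(N|_{\Pi})>0$, then equality holds and $K$ is of the second kind.
Then $H^0(N|_{\ell})=\CC s$ for every line in the pencil. By
(\ref{eq:sigma}), the section $\sigma$ has no zero on the pencil, which
contradicts (\ref{eq:degree}). So $\Ann(\fn)$ has non-positive degree.
Since $G\setminus G^{\circ}$ has codimension at least two and
$\mathrm{Pic}(G)=\ZZ$, the section $\sigma$ vanishes nowhere.

By (\ref{eq:sigma}), for every $\ell\in G^{\circ}$ the space
$H^0(N|_{\ell})$ is spanned by one section, which is non-zero at a point of
$P^{\circ}$. So $N|_{\ell}$ has no torsion, and $\nu$ is an immersion as
before. The section $s$ extends to $P$. A zero of $s$ on
$\ell\in G^{\circ}$ would give $h^0(N|_{\ell})\ge 2$, so there is none.
\end{proof}

The splittings of (\ref{eq:Nj}) extend across subsets of codimension two.
So from now on we may take $P'=P$.

\begin{lem}\label{lem:formal}
The formal scheme $\fX$ is isomorphic to the completion of $X_k$ along
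the zero section. In particular, $N^{\vee}$ is globally generated.
\end{lem}

\begin{proof}
Put $I_0=\oO_{\fX}$. The ideals $I_iI_k^j$, for $0\le i<k$ and $j\ge 0$,
form a filtration defining the $I$-adic topology. Its quotients are
\[
I_iI_k^j/I_{i+1}I_k^j\cong\Sym^j(N_k^{\vee}),
\]
which are direct sums of copies of $\oO_P(j)$. They have no $H^2$, so
$\oO_P(1)$ extends to a line bundle $L$ on $\fX$. As $m\ge 2$, none of
their twists has an $H^1$. So we can choose
\[
x_0,\dots,x_m\in H^0(L),\qquad y_0,\dots,y_m\in H^0(I_k\otimes L^{-1})
\]
lifting bases of $H^0(\oO_P(1))$ and of $H^0(N_k^{\vee}(-1))$.
If $k=1$, put $t=\sum x_ay_a$.

If $k\ge 2$, let $t\in H^0(I)$ lift the generator of $I/I_2$. The sections
of the above quotients are spanned by the products of $t^i$ with monomials
of degree $j$ in the $x_ay_b$. By successive approximation,
\[
t^k=\sum_{a,b}c_{ab}\,x_ay_b,\qquad c_{ab}\in H^0(\oO_{\fX}).
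\]
The restriction of $(c_{ab})$ to $P$ is the matrix of the $m+1$ linear
forms giving $N_k\to\oO_P$. This map is surjective, so the matrix is
invertible. After replacing $y_a$ by $\sum_bc_{ab}y_b$, we have
$t^k=\sum x_ay_a$.

In both cases, $(x,y,t)$ defines a morphism from $\fX$ to the completion
of $X_k$. It is an isomorphism on $P$, and $y_0,\dots,y_m,t$ generate $I$.
Both formal schemes are smooth of dimension $n$, so it is an isomorphism.
\end{proof}

It remains to show that $E$ has no other branch.

\begin{lem}\label{lem:embedding}
The map $\nu$ is an embedding, and $E_0$ meets the other components of $E$
in a finite set.
\end{lem}

\begin{proof}
Let $\widetilde{E}_1$ be the normalization of any component $E_1$ of $E$.
Put $Z=P\times_X\widetilde{E}_1$, and remove the diagonal if $E_1=E_0$.
The diagonal is open and closed as $\nu$ is unramified. So $Z$ is proper,
and its image in $\widetilde{E}_1$ is a proper closed subset. We show that
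$Z$ is finite.

Otherwise, take a non-constant map $\Gamma\to Z$ from a smooth projective
curve, and a general point $x\in\widetilde{E}_1$ outside the image of $Z$.
By Lemma~\ref{lem:curves}, after replacing $\Gamma$ by a finite cover,
there are a $\PP^1$-bundle $S\to\Gamma$, a map
$h\colon S\to\widetilde{E}_1$ and two sections $S_0,S_1$ with the following
properties: $h(S_0)=x$, the map $h|_{S_1}$ is the given one, and no fiber
is contracted. The sections are disjoint. So $S_1-S_0$ is numerically
equivalent to $S_1^2$ times a fiber, and intersecting with $A$ gives
$S_1^2>0$.

Using the map $S_1=\Gamma\to P$, we pull back $I$ to the germ of $S$ along
$S_1$. If this ideal had a finite vanishing order $j$ along $S_1$, then
$j\ge 1$ and we would obtain a non-zero map
\[
N^{\vee}|_{S_1}\to\oO_S(-jS_1)|_{S_1}.
\]
This is impossible, as $N^{\vee}$ is globally generated. So the ideal is
zero, and $h$ lifts to $Z$ near $S_1$. Then $h(S)$ lies in the image of
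$Z$, contrary to the choice of $x$.

Thus $E_0$ meets the other components in a finite set, and as a topological
space it is obtained from $P$ by identifying finitely many points. If any
points are identified, then $H^1(E_0,\ZZ)\ne 0$, and $H^1(E,\ZZ)\ne 0$ by
the Mayer-Vietoris sequence. However $R^1f_{\ast}\oO_X=0$ by the
Kawamata-Viehweg vanishing theorem, so the exponential sequence gives
$H^1(E,\ZZ)=0$. Hence the immersion $\nu$ is injective.
\end{proof}

\begin{lem}\label{lem:irreducible}
We have $E=E_0$.
\end{lem}

\begin{proof}
Transposing the matrix $z$ gives a second small resolution
$X_k^{\dag}\to Y_k$. By Lemmas~\ref{lem:formal} and~\ref{lem:embedding},
and Artin's theorems on the existence of contractions and
dilatations~\cite[Theorems 3.1 and 3.2]{Ar}, there are modifications of
algebraic spaces
\[
X\to Y'\leftarrow X^{+}
\]
over $Y$, such that the first contracts exactly $E_0$ to a point $o'$, both
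are isomorphisms away from $o'$, and their completions over $o'$ are those
of $X_k\to Y_k\leftarrow X_k^{\dag}$. In particular $X^{+}$ is smooth and
both maps are crepant.

On $X_k\times_{Y_k}X_k^{\dag}$, the ideal $(z_{ab})$ is locally generated
by one of the entries, and it contains $t^k$. Hence the following holds:
if an irreducible space maps to $X\times_{Y'}X^{+}$, and is not mapped to
$o'$, then the inverse image of $o'$ is empty or of pure codimension one.

Suppose that another component $E_1$ meets $E_0$. Take a general
$x\in E_1$ and a member of $H_x$ meeting $E_0$. Let
$g^{+}\colon\PP^1\to X^{+}$ be its strict transform, with $g^{+}(0)=x$.
The degree of $K_{X^{+}}$ on it is zero. So $\Hom(\PP^1,X^{+})$ has a local
branch at $g^{+}$ of dimension at least $n$. Let $T$ be the normalization
of this branch.

The curves parametrized by $T$ are contracted in $Y$ and pass near $x$.
So $\PP^1\times T\to Y'$ factors through the image of $E_1$. As
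$E_1\cap E_0$ is finite, this image has normalization $\widetilde{E}_1$.
Therefore the map lifts to $\widetilde{E}_1$, and hence to $X$. By the
previous paragraph, the inverse image of $o'$ is a divisor in
$\PP^1\times T$. It meets the central fiber in a non-empty finite set. So
all the curves near $g^{+}$ give curves in $E_1$ meeting the finite set
$E_1\cap E_0$.

The condition that $0$ is mapped to $x$ defines a subspace of $T$ of
dimension at least $n-m\ge 3$. Since $\mathrm{Aut}(\PP^1,0)$ has dimension
two, infinitely many members of $H_x$ meet $E_1\cap E_0$. This contradicts
Lemma~\ref{lem:curves}. As $E$ is connected, we conclude that $E=E_0$.
\end{proof}

By Lemmas~\ref{lem:formal}, \ref{lem:embedding} and~\ref{lem:irreducible},
the completions of $X$ and $X_k$ along their exceptional loci are
isomorphic. The theorem on formal functions gives
$\widehat{\oO}_{Y,o}\cong\widehat{\oO}_{Y_k,0}$, and Grothendieck's
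existence theorem gives (iii). \qed

\appendix

\section{A vanishing theorem for small contractions}\label{app:vanishing}
Here we prove Lemma~\ref{lem:negative}. We use the known vanishing
\begin{equation}\label{eq:nakano}
R^qf_{\ast}\Omega_X^p=0\qquad(p+q>n),
\end{equation}
and recall how it follows from Saito's theory~\cite{Sai}. Since
$2\dim E<n$, the complex $\mathbf{R}f_{\ast}\mathbb{Q}_X[n]$ is perverse.
So the direct image of the constant Hodge module is a single Hodge module
$\mathcal{H}$. The graded de Rham complex commutes with projective direct
images, so
\[
\mathbf{R}f_{\ast}\Omega_X^p[n-p]\cong
\mathrm{gr}^F_{-p}\mathrm{DR}(\mathcal{H}).
\]
The right hand side lies in non-positive degrees, which gives
(\ref{eq:nakano}).

The map $\Omega_X^p\to\nu_{\ast}\nu^{\ast}\Omega_X^p$ has cokernel
supported in dimension less than $m$, and $R^{m+1}f_{\ast}$ vanishes on
coherent sheaves. So it induces a surjection on $R^mf_{\ast}$. By
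(\ref{eq:nakano}) and Serre duality on $P$, we obtain
\begin{equation}\label{eq:dual}
H^0\bigl(P,(\wedge^p\nu^{\ast}T_X)(-m-1)\bigr)=0\qquad(p\ge m+2).
\end{equation}
Let $N'\subset N|_{P'}$ have rank $r\ge 2$ and degree $d$. Its inverse
image in $\nu^{\ast}T_X|_{P'}$ has rank $m+r$ and degree $m+1+d$. Its
determinant gives a non-zero map
$\oO_P(m+1+d)\to\wedge^{m+r}\nu^{\ast}T_X$, which extends to $P$.
By (\ref{eq:dual}), we have $d<0$. \qed

\section{Widths and the flop equivalence}
Here we prove Corollary~\ref{cor:width}. By Theorem~\ref{thm:main}, the
deformation spaces may be computed on $X_k$. Let $L$ be the pull-back of
$\oO_{\PP^m}(1)$, and note that
\[
\{y_0=\dots=y_m=0\}=\PP^m\times\Spec\CC[t]/(t^k)\subset X_k .
\]
If $\fF$ is an iterated extension of copies of $\oO_E$, then
$\Hom(\fF,\fF\otimes L^{-1})=0$. So the $y_a$ act as zero, and $\fF$ is a
sheaf on this subscheme. Since $H^1(\oO_{\PP^m})=0$, we have
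$\fF=\oO_{\PP^m}\otimes H^0(\fF)$. Thus the extension closure of $\oO_E$ is
equivalent to the category of finite dimensional $\CC[t]/(t^k)$-modules,
with $\oO_E$ corresponding to the simple module. It follows that
$A_{\rm con}\cong\CC[t]/(t^k)$.

Similarly, on an infinitesimal deformation of a line, the $y_a$ vanish and
$t$ is a function on the base. So the Hilbert scheme along the lines is
$G\times\Spec\CC[t]/(t^k)$, and $n_1=k$.

The flop is $X^{\dag}=\Proj\bigoplus_{i\ge 0}f_{\ast}A^{-i}$. After
completing at $o$, the bundle $A$ is a positive power of $L$, so $X^{\dag}$
becomes $X_k^{\dag}$. In particular it is smooth. The diagram
$X_k\to Y_k\leftarrow X_k^{\dag}$ is the base change of the standard flop
by the finite flat map $Y_k\to Y_1$. For the standard flop, the structure
sheaf of the fiber product is the kernel of an
equivalence~\cite[Theorem 3.6]{BO}. The functor with kernel
$\oO_{X\times_YX^{\dag}}$ and its adjunction morphisms commute with flat
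base change on $Y$. The cones of these morphisms vanish away from $o$, and
also after completion at $o$. Hence this functor is an equivalence. \qed

\end{document}
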